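\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\bbk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ka}{\mathfrak k}
\newcommand{\el}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\es}{\mathfrak s}
\newcommand{\te}{\mathfrak t}
\newcommand{\z}{\mathfrak z}
\newcommand{\gln}{\mathfrak{gl}_n}
\newcommand{\glv}{\mathfrak{gl}(V)}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\spn}{\mathfrak{sp}_{2n}}
\newcommand{\un}{\underline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

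\title[Seaweed subalgebras]{A direct proof of Panyushev's theorem on seaweed subalgebras of $\sln$ and $\spn$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. Let $G$ be a connected reductive group with Lie algebra $\g$. A {\it seaweed subalgebra\/} of $\g$ is an intersection $\es=\p\cap\p'$ of two parabolic subalgebras with $\p+\p'=\g$. Write $S\subset G$ for the corresponding connected group. Although $S$ is seldom reductive, its coadjoint representation often behaves like that of a reductive group. The main theorem of Panyushev's paper \cite{P2}, displayed there as (0.1), makes this precise in types {\bf A} and {\bf C}.

\begin{thm}\label{main}
Let $\es$ be any seaweed subalgebra of $\gln$, $\sln$ or $\spn$. Then
\begin{itemize}
\item[\sf (i)] $\bbk(\es^*)^S$ is a purely transcendental extension of $\bbk$;
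\item[\sf (ii)] a generic stabiliser for $(S:\es^*)$ exists, and its identity component is a torus. For $\gln$, this stabiliser is connected.
\end{itemize}
\end{thm}

The proof in \cite{P2} first extends Ra\"\i s' theorem to graded Lie algebras with three summands. It then runs three inductions: for seaweeds in $\gln$, for non-parabolic seaweeds in $\spn$, and for parabolics in $\spn$. Each of them relies on a reduction taken from \cite[Theorems 4.2, 5.2, 5.5]{P1}. The later descriptions of stabilisers and regular forms in \cite{MY,CD} go through reductions of the same kind. Part (i) can also be approached through Joseph's deeper work on semi-invariants \cite{Jo}.

The proof below uses no reductions and no form of Ra\"\i s' theorem. We write down one linear form $\xi=\tr((u+v)\,\cdot\,)$, where $u$ and $v$ are matrices of square zero in the Levi subalgebras of $\p$ and $\p'$. Counting linear equations shows that its stabiliser is obtained by centralising $u$ and $v$ separately. For $\gln$ the result is a product of general linear groups (Section~\ref{gl}). For $\sln$ and $\spn$, one intersects this group with $G$ (Section~\ref{sp}). A short slice argument (Section~\ref{slice}) then gives both assertions, with the generic stabiliser and the field described explicitly. Section~\ref{graded}, which is not needed for Theorem~\ref{main}, comments on the graded theorem. We do not revisit the examples of \cite[Sect.\,6]{P2}, which show that (ii) fails in the other types.

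Several of the ideas come from earlier work. Meander graphs and the linear forms supported on their arcs are due to Dergachev and Kirillov \cite{DK}; see \cite{TY} for such forms in all types and \cite{PY} for symplectic meanders. Closest to this note are the paper of Moreau and Yakimova \cite{MY}, who found the above product of general linear groups, and that of Coll and Dougherty \cite{CD}, who construct regular forms block by block from a recursively defined ``component meander''. Our graph $\Gamma$ plays the role of the latter. The slice argument is an elementary case of the theory of Duflo, Khalgui and Torasso \cite[Sect.\,3]{DKT}, see also \cite[Sect.\,2]{MY}. Studying a Lie algebra through a dense orbit inside a coadjoint orbit of a larger algebra is a method of Panyushev, see \cite[Sect.\,2]{P3} and the references there. What we add is the non-recursive definition of $\Gamma$ and the direct computation of the stabiliser in Proposition~\ref{stab}. No result of these papers is assumed.

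\section{Notation and standard facts}\label{prelim}

\noindent
A subgroup of $S$ is a {\it generic stabiliser\/} for an action $(S:X)$ if it is conjugate to the stabiliser $S_x$ for all $x$ in a dense open subset of $X$. For $\xi\in\es^*$, the Lie algebra $\es_\xi$ of $S_\xi$ is the kernel of the form $\xi([\ ,\ ])$, and $\es{\cdot}\xi=\Ann(\es_\xi)$. The {\it trace form\/} on $\glv$ is $(x,y)\mapsto\tr(xy)$.

Besides the basic structure of reductive groups, we use three textbook facts.
\begin{itemize}
\item If $\phi:X\to Y$ is a dominant morphism of irreducible varieties, then a regular function on $X$ that is constant on the fibres of $\phi$ lies in $\phi^*\bbk(Y)$ \cite[AG.18.2]{Bo}.
\item The intersection of two parabolic subgroups of $G$ is connected \cite[14.22]{Bo}. Thus $S=P\cap P'$.
\item The invariants of a finite group generated by reflections form a polynomial algebra \cite{Ch}. Hence its field of invariants is rational.
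\end{itemize}
The condition $\p+\p'=\g$ says that the pair $(\p,\p')$ lies in the open $G$-orbit in $G/P\times G/P'$. After conjugation, we may therefore assume that $\p$ and $\p'$ contain two prescribed opposite Borel subalgebras. We take those consisting of upper and of lower triangular matrices.

\section{On coadjoint representations with a reductive stabiliser}\label{slice}

\begin{prop}\label{red}
Let $S\subset GL(V)$ be a connected algebraic group, $\xi\in\es^*$, and $L=S_\xi$. Suppose that $L$ is reductive, $\xi(\el)=0$, and the trace form is non-degenerate on $\el$. Let $\te$ be the Lie algebra of a maximal torus $T\subset L$, and put $W=N_L(\te)/Z_L(\te)$. Then
\begin{itemize}
\item[\sf (i)] $\bbk(\es^*)^S\simeq\bbk(\te)^W$;
\item[\sf (ii)] the group $Z_L(\te)$, whose identity component is $T$, is a generic stabiliser for $(S:\es^*)$.
\end{itemize}
\end{prop}

\begin{proof}
For $h\in\el$, define $\xi_h\in\es^*$ by $\xi_h(x)=\xi(x)+\tr(hx)$.

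$1^o$. Write $\es=\el\oplus\mm$, where $\mm$ is orthogonal to $\el$ for the trace form. Since $[\el,\mm]\subset\mm$, the summands are also orthogonal for $\xi_h([\ ,\ ])$. On $\el$, this form equals $\tr(h[\ ,\ ])$, and its kernel is the centraliser of $h$. On $\mm$, it is non-degenerate for $h=0$, hence for generic $h\in\te$. So there is a dense open subset $\Omega\subset\te$ such that $\es_{\xi_h}=\te$ for all $h\in\Omega$. As $W$ is finite, we may assume that the points of $\Omega$ have trivial stabilisers in $W$.

$2^o$. For $g\in S$ and $h,h'\in\Omega$, we claim that
\begin{equation}\label{conj}
g{\cdot}\xi_h=\xi_{h'}\quad\Longleftrightarrow\quad g\in N_L(\te)\ \text{ and }\ ghg^{-1}=h'.
\end{equation}
If $g{\cdot}\xi_h=\xi_{h'}$, then $g$ normalises $\te$ by $1^o$. Restrict the equality to $\te$. There $\xi$ and $g{\cdot}\xi$ vanish and the trace form is non-degenerate, so $ghg^{-1}=h'$. The equality now reads $g{\cdot}\xi=\xi$, that is, $g\in L$. The converse is clear.

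$3^o$. The map $S\times\el\to\es^*$, $(g,h)\mapsto g{\cdot}\xi_h$, has a surjective differential at $(1,0)$, because $\es{\cdot}\xi=\Ann(\el)$ and the forms $\tr(h\,\cdot\,)$ restrict to all of $\el^*$. Since $L{\cdot}\Omega$ is dense in $\el$, its restriction $\phi:S\times\Omega\to\es^*$ is dominant. By \eqref{conj}, $S_{\xi_h}=Z_L(\te)$ for $h\in\Omega$. This proves (ii).

The domain of any $f\in\bbk(\es^*)^S$ is open and $S$-stable, so it contains $\xi_h$ for generic $h\in\te$. Setting $F(h)=f(\xi_h)$ embeds $\bbk(\es^*)^S$ in $\bbk(\te)^W$. Conversely, given $F\in\bbk(\te)^W$, shrink $\Omega$ so that $F$ is regular on it. By \eqref{conj}, the function $(g,h)\mapsto F(h)$ is constant on the fibres of $\phi$. It therefore comes from a rational function on $\es^*$, which is $S$-invariant because $\phi$ is equivariant. This proves (i).
\end{proof}

\section{Seaweed subalgebras of $\gln$}\label{gl}

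\noindent
Two compositions $\un a$ and $\un b$ of $n$ cut $\{1,\dots,n\}$ into intervals, called the {\it $a$-blocks\/} and the {\it $b$-blocks}. Let $A$ be the associative algebra of matrices that are block upper triangular for $\un a$ and block lower triangular for $\un b$. Thus an entry below the diagonal is allowed exactly when its two indices lie in one $a$-block, and an entry above the diagonal exactly when they lie in one $b$-block. Up to conjugacy, the seaweeds in $\gln$ are the algebras $\es=A$, and $S$ is the group of units $A^\times$.

Let $\sigma$ be the permutation that reverses every $a$-block, and $\tau$ the one that reverses every $b$-block. Put $D=\langle\sigma,\tau\rangle$. Call $p$ and $q$ equivalent if, for every $w\in D$, the points $wp$ and $wq$ share an $a$-block and share a $b$-block. The equivalence classes will be called {\it cells}. They are permuted by $D$, and every block is a union of cells. Cells are intervals. Indeed, $\sigma$ and $\tau$ are monotone on their blocks, so a point between two equivalent points stays between them each time we apply $\sigma$ or $\tau$.

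Number the cells $1,\dots,N$ from left to right, and let $r_i$ be the size of the $i$-th cell. From now on, $i$ and $j$ denote cells. Then $\sigma$ reverses the order of the cells in each $a$-block, and $\tau$ does so in each $b$-block. Since points of different cells are inequivalent, we have:
\begin{itemize}
\item[$(\ast)$] \emph{There is no non-empty $D$-stable set of pairs of distinct cells in which every pair shares an $a$-block and shares a $b$-block.}
\end{itemize}
Let $\Gamma$ be the graph whose vertices are the cells, with an {\it $a$-arc\/} joining $i$ and $\sigma i$ whenever these differ, and a {\it $b$-arc\/} joining $i$ and $\tau i$ whenever these differ. All cells in a connected component $\gamma$ have the same size, denoted $r(\gamma)$.

\begin{lm}\label{paths}
The graph $\Gamma$ has no cycles, including those of length two. Hence its components are paths, possibly with a single vertex.
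\end{lm}

\begin{proof}
Each vertex lies on at most one arc of each kind. So the vertex set $Z=\{z_1<z_2<\cdots\}$ of a cycle is stable under $\sigma$ and $\tau$, and neither has a fixed point in $Z$. Every block then contains an even number of elements of $Z$. As blocks are intervals, each block meets $Z$ in a union of pairs $\{z_{2k-1},z_{2k}\}$, and reversing the block permutes these pairs. This contradicts $(\ast)$.
\end{proof}

The cells give a decomposition $V=\bbk^n=V_1\oplus\dots\oplus V_N$. We write matrices as $x=(x_{ij})$, with entries $x_{ij}:V_j\to V_i$. Choose any two matrices $u$ and $v$ such that
\begin{equation}\label{uv}
u_{i,\sigma i}\ \text{ is invertible for } i<\sigma i,\qquad
v_{i,\tau i}\ \text{ is invertible for } i>\tau i,
\end{equation}
and all their other entries are zero. Define $\xi\in A^*$ by
\[
\xi(x)=\tr((u+v)x).
\]
Let $R$ be the algebra of matrices $x=\mathrm{diag}(x_{11},\dots,x_{NN})$ that commute with $u$ and $v$. For each arc, this condition says that the entries of $x$ at its two ends are conjugate by the corresponding entry of $u$ or $v$. By Lemma~\ref{paths}, one entry on each component can be chosen freely, and it determines the others. Thus
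\begin{equation}\label{R}
R\simeq\prod_\gamma\Mat_{r(\gamma)}.
\end{equation}
On each factor, the trace form is a positive integer multiple of the usual one, so it is non-degenerate on $R$. Also $\xi(R)=0$, since the diagonal entries of $u+v$ are zero.

\begin{prop}\label{stab}
The kernel of the form $\xi([\ ,\ ])$ on $A$ is $R$, and the stabiliser of $\xi$ in $A^\times$ is $R^\times$.
\end{prop}

\begin{proof}
Let $\g_a$ and $\g_b$ be the algebras of block diagonal matrices for $\un a$ and $\un b$. Taking block diagonal parts gives homomorphisms $x\mapsto x_a$ and $x\mapsto x_b$ from $A$ to $\g_a$ and $\g_b$. Since $u\in\g_a$ and $v\in\g_b$,
\[
\xi([x,y])=\tr(u[x_a,y_a])+\tr(v[x_b,y_b]).
\]
The kernel of $\tr(u[\ ,\ ])$ on $\g_a$ is the centraliser $\z_a$ of $u$ in $\g_a$. Define $\z_b\subset\g_b$ likewise, using $v$. Then $\xi([\ ,\ ])$ is the pull-back of a non-degenerate form under the linear map
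\[
\Phi:A\to\g_a/\z_a\oplus\g_b/\z_b,\qquad x\mapsto(x_a+\z_a,\ x_b+\z_b).
\]
For the first assertion, it suffices to show that $\ker\Phi=R$ and that $\Phi$ is onto.

$1^o$. {\it The equations.} Divide the cells of one $a$-block into three groups, some possibly empty, according as $i<\sigma i$, $i=\sigma i$ or $i>\sigma i$. On this block, $u$ and the matrices commuting with it are
\[
\begin{pmatrix}0&0&J\\0&0&0\\0&0&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}Y&*&*\\0&*&*\\0&0&J^{-1}YJ\end{pmatrix},
\]
where $J$ is invertible and $Y$ is arbitrary. By \eqref{uv}, the relation between the two diagonal corners ties $x_{ij}$ to $x_{\sigma i,\sigma j}$, and it can be solved for either. If $i\ne j$, exactly one of these two entries is below the diagonal. Hence $\z_a$ is cut out of $\g_a$ by the equations
\begin{align}
x_{ij}&=P_{ij}\,x_{\sigma i,\sigma j}\,Q_{ij}&&\text{for $i>j$ in one $a$-block},\label{off}\\
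x_{ii}\,u_{i,\sigma i}&=u_{i,\sigma i}\,x_{\sigma i,\sigma i}&&\text{for $i<\sigma i$}.\label{diag}
\end{align}
Here $P_{ij}$ and $Q_{ij}$ depend only on $u$, and they are zero if $i$ and $j$ are in different groups. By transposition, $\z_b$ is cut out of $\g_b$ by the same equations with $v,\tau,b$ in place of $u,\sigma,a$ and the inequalities reversed. Altogether there is one matrix equation for each off-diagonal entry allowed in $A$, and one for each arc of $\Gamma$.

$2^o$. {\it The kernel.} Let $x\in\ker\Phi$. Let $\Sigma^-$ and $\Sigma^+$ be the sets of pairs $(i,j)$ with $x_{ij}\ne0$ and with $i>j$ and $i<j$, respectively. Each pair in $\Sigma^-$ shares an $a$-block, and $\sigma\Sigma^-\subset\Sigma^+$ by \eqref{off}. Likewise, each pair in $\Sigma^+$ shares a $b$-block, and $\tau\Sigma^+\subset\Sigma^-$. Comparing cardinalities, we see that each of the involutions $\sigma,\tau$ interchanges $\Sigma^-$ and $\Sigma^+$. So $\Sigma^-\cup\Sigma^+$ is $D$-stable, and each of its pairs shares blocks of both kinds. By $(\ast)$, it is empty. The remaining equations are those defining $R$, whence $\ker\Phi=R$.

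$3^o$. {\it The image.} Let $d$ be the dimension of the off-diagonal part of $A$. A path $\gamma$ with $|\gamma|$ vertices has $|\gamma|-1$ arcs. So the number of scalar equations in $1^o$ is
\[
d+\sum_\gamma(|\gamma|-1)\,r(\gamma)^2=\Bigl(d+\sum_i r_i^2\Bigr)-\sum_\gamma r(\gamma)^2=\dim A-\dim R.
\]
The dimension of the target of $\Phi$ is at most this number, which is the rank of $\Phi$ by $2^o$. Thus $\Phi$ is onto.

Finally, $g\in A^\times$ fixes $\xi$ if and only if $\xi(gy)=\xi(yg)$ for all $y\in A$. By the first assertion, this means that $g\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $\gln$]
Proposition~\ref{red} applies with $L=R^\times\simeq\prod_\gamma GL_{r(\gamma)}$. Here $Z_L(\te)=T$ is a torus. The group $W$ is a product of symmetric groups, so $\bbk(\te)^W$ is freely generated by elementary symmetric functions.
\end{proof}

\begin{ex}
Take $\un a=(5,2,2)$ and $\un b=(2,4,3)$, as in \cite{MY}. The components of $\Gamma$ are
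\[
\{1,2\}\overset{a}{\text{---}}\{4,5\}\qquad\text{and}\qquad
\{3\}\overset{b}{\text{---}}\{6\}\overset{a}{\text{---}}\{7\}\overset{b}{\text{---}}\{9\}\overset{a}{\text{---}}\{8\}.
\]
So $L\simeq GL_2\times GL_1$, and the generic stabiliser is a three-dimensional torus.
\end{ex}

\section{Seaweed subalgebras of $\sln$ and $\spn$}\label{sp}

\noindent
Let $G$ be $SL(V)$ or $Sp(V)$. Then $\glv=\g\oplus\g^\perp$ with respect to the trace form. For $SL(V)$, the space $\g^\perp$ consists of the scalars. For $Sp(V)$, take $V=\bbk^{2n}$ with a symplectic form $\langle\ ,\ \rangle$ whose matrix is antidiagonal, and let $x^\dagger$ denote the adjoint of $x$. Then $\g$ and $\g^\perp$ are defined by $x^\dagger=-x$ and $x^\dagger=x$.

Up to conjugacy, a seaweed in $\g$ is $\es=A\cap\g$, and $S=A\cap G$, with $A\subset\glv$ as in Section~\ref{gl}. In the symplectic case, $\un a$ and $\un b$ are palindromic compositions of $2n$, so that $A^\dagger=A$. In both cases, $A=\es\oplus\es'$, where $\es'=A\cap\g^\perp$.

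\begin{lm}\label{restr}
If $u+v\in\g$, then the stabiliser of $\xi|_\es$ in $S$ is $L=R\cap G$. Moreover, $\xi(\el)=0$ and the trace form is non-degenerate on $\el$.
\end{lm}

\begin{proof}
Both $\es$ and $\es'$ are $S$-stable, and $\xi(\es')=0$. So an element of $S$ fixes $\xi|_\es$ if and only if it fixes $\xi$, and Proposition~\ref{stab} gives $L=R\cap G$. Since $[\es,\es']\subset\es'$, the two summands are orthogonal for $\xi([\ ,\ ])$. Its kernel therefore splits as $R=\el\oplus(R\cap\es')$. This splitting is orthogonal for the trace form, so $\el$ inherits both properties from $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $\sln$ and $\spn$]
By Lemma~\ref{restr} and Proposition~\ref{red}, it is enough to choose $u,v\in\g$ satisfying \eqref{uv}, and to check that $L$ is reductive and $W$ is generated by reflections.

$\bullet$ For $\sln$, any $u$ and $v$ will do. The group $L=R^\times\cap SL_n$ is reductive, and $R^\times=\bbk^\times L$. So $W$ is the same product of symmetric groups as for $\gln$, now acting on the traceless part of the Cartan subalgebra of $R$. Transpositions still act as reflections.

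$\bullet$ For $\spn$, the symmetry $p\mapsto 2n+1-p$ permutes the blocks of each kind and commutes with $\sigma$ and $\tau$. It therefore induces an automorphism $i\mapsto i'=N+1-i$ of $\Gamma$. The symplectic form pairs $V_i$ with $V_{i'}$, and $\dagger$ moves the entry in position $(i,j)$ to position $(j',i')$. In particular, $\dagger$ permutes the positions of the invertible entries of $u$. If it interchanges two of them, choose one invertible entry freely and let the other be minus its adjoint. If it fixes one, the entry is a map $c:V_j\to V_{j'}$. The condition $c^\dagger=-c$ then says that the bilinear form $\langle cx,y\rangle$ on $V_j$ is symmetric. We choose $c$ so that this form is symmetric and non-degenerate. This gives $u\in\g$, and $v\in\g$ is chosen in the same way.

Now $L=\{g\in R\mid g^\dagger g=1\}$, and $\dagger$ maps the factor of \eqref{R} indexed by $\gamma$ to the one indexed by its mirror image $\gamma'$. A pair of components $\gamma\ne\gamma'$ thus contributes a factor $GL_{r(\gamma)}$ to $L$. If $\gamma=\gamma'$, then the path $\gamma$ contains either a vertex $j=j'$ or an arc joining some $j$ to $j'$. Since $g^\dagger g\in R$, the condition $g^\dagger g=1$ on $\gamma$ need only be checked on $V_j$. In the first case, it says that $g_{jj}\in Sp(V_j)$. In the second, let $c:V_j\to V_{j'}$ be the entry of $u$ or $v$ on the arc. Then $g_{j'j'}c=cg_{jj}$, and the condition says that $g_{jj}$ preserves the symmetric form $\langle cx,y\rangle$.

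Hence $L$ is a product of groups $GL_r$, $Sp_r$ and $O_r$. For $GL_r$, the group $W$ consists of all permutations of the coordinates on $\te$. For $Sp_r$ and $O_r$, it consists of all signed permutations. These groups are generated by reflections, and the theorem follows.
\end{proof}

In particular, the generic stabiliser in the symplectic case is $T\times\{\pm1\}^k$, where $k$ is the number of factors $O_r$ with $r$ odd.

\begin{ex}\label{parab}
For a parabolic subalgebra of $\spn$, we have $\un a=(a_1,\dots,a_m,2d,a_m,\dots,a_1)$ and $\un b=(2n)$, the middle part being omitted if $d=0$. Both $\sigma$ and $\tau$ permute the $a$-blocks, so these are the cells. Thus $L\simeq O_{a_1}\times\dots\times O_{a_m}\times Sp_{2d}$.
\end{ex}

\begin{rmk}
For $G=SO(V)$ and palindromic $\un a,\un b$, the form $\langle cx,y\rangle$ has to be alternating. An invertible $c$ then exists only if $r_j$ is even. If this holds for every arc joining a cell to its mirror image, the proof goes through, and $L$ is a product of groups $GL_r$, $Sp_r$ and at most one $SO_r$. The field of invariants is then rational, and the generic stabiliser is a torus. As in Example~\ref{parab}, this covers the stabilisers of isotropic flags whose members have even dimension; compare \cite[Theorem 5.4]{P2}.
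\end{rmk}

\section{On the extension of Ra\"\i s' theorem}\label{graded}

\noindent
We have not used the graded theorem \cite[Theorem 2.1]{P2}. We record it here because its assertion on generic stabilisers needs an extra hypothesis, such as reductivity, which does hold in the setting of Theorem~\ref{main}. The proof is a condensed form of Panyushev's.

Let $\h=\h(0)\oplus\h(1)\oplus\h(2)$ be a graded algebraic Lie algebra. Its connected group is $H=H(0)\ltimes U$, where $U=\exp(\h(1)\oplus\h(2))$. Suppose that $\zeta\in\h(2)^*$ has an open $H(0)$-orbit in $\h(2)^*$ and that $\h_\zeta\cap\h(1)=0$; both follow from the hypotheses in \cite{P2}. Put $K=H(0)_\zeta$, and let $X\subset\h^*$ be the preimage of the open orbit.

\begin{prop}
There are natural isomorphisms $\bbk(\h^*)^H\simeq\bbk(\ka^*)^K$ and $\bbk[X]^H\simeq\bbk[\ka^*]^K$. A reductive generic stabiliser for $(K:\ka^*)$ is also a generic stabiliser for $(H:\h^*)$.
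\end{prop}

\begin{proof}
The set $X$ is a homogeneous bundle over $H/KU$ with fibre $F=\zeta+\h(1)^*+\h(0)^*$. So we may replace $(H:X)$ with $(KU:F)$. By the hypotheses, $y\mapsto y{\cdot}\zeta$ maps $\h(1)$ bijectively onto $\h(1)^*$, and $\h(2)$ bijectively onto $\Ann(\ka)\subset\h(0)^*$. Let $C\simeq\ka^*$ be a complement to $\Ann(\ka)$ in $\h(0)^*$. For $y\in\h(1)$, $z\in\h(2)$ and $\nu\in C$, we have
\[
\exp(y+z){\cdot}(\zeta+\nu)=\zeta+y{\cdot}\zeta+\bigl(\nu+z{\cdot}\zeta+\tfrac12\,y{\cdot}(y{\cdot}\zeta)\bigr).
\]
Solving first for $y$ and then for $z$ and $\nu$ shows that this is an isomorphism $U\times C\to F$. Thus $U$ acts freely, with quotient $\ka^*$. On $\zeta+\h(0)^*$, the quotient map is restriction to $\ka$, so it is $K$-equivariant. This gives both isomorphisms. It also shows that, for $\eta\in\zeta+\h(0)^*$ with restriction $\mu\in\ka^*$, the group $H_\eta$ projects isomorphically onto $K_\mu$. If $K_\mu$ is reductive, we can choose $\eta$ over $\mu$ to be $K_\mu$-fixed, and then $H_\eta=K_\mu$.
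\end{proof}

Here $\bbk[X]=\bbk[\h^*][1/f]$, where $f$ defines the union of the divisors outside $X$. This yields the statement on regular invariants in \cite{P2}. The following example of Yakimova \cite[Sect.\,2.2]{Ya} shows that the word ``reductive'' cannot be dropped. Let $\h(0)=\bbk t\oplus\bbk x$, $\h(1)=0$ and $\h(2)=\bbk y$, with $[t,x]=x$, $[t,y]=y$ and $[x,y]=0$. Then $\ka=\bbk x$, and $(K:\ka^*)$ has a generic stabiliser. For generic $\eta\in\h^*$, however, $\h_\eta$ is the line $\ker\eta\cap(\bbk x\oplus\bbk y)$. These lines vary with $\eta$ and are ideals, so distinct ones are never conjugate.

\begin{thebibliography}{DKT}

\bibitem[Bo]{Bo} {\sc A.~Borel}, {\it Linear Algebraic Groups}, 2nd ed., Graduate Texts in Math. {\bf 126}, Springer, 1991.

\bibitem[Ch]{Ch} {\sc C.~Chevalley}, Invariants of finite groups generated by reflections, {\it Amer. J. Math.} {\bf 77} (1955), 778--782.

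\bibitem[CD]{CD} {\sc V.\,E.~Coll, Jr.} and {\sc A.\,L.~Dougherty}, Regular functionals on seaweed Lie algebras, arXiv:2004.04784.

\bibitem[DK]{DK} {\sc V.~Dergachev} and {\sc A.~Kirillov}, Index of Lie algebras of seaweed type, {\it J. Lie Theory} {\bf 10} (2000), 331--343.

\bibitem[DKT]{DKT} {\sc M.~Duflo}, {\sc M.\,S.~Khalgui} and {\sc P.~Torasso}, Alg\`ebres de Lie quasi-r\'eductives, {\it Transform. Groups} {\bf 17} (2012); arXiv:1106.1730.

\bibitem[Jo]{Jo} {\sc A.~Joseph}, On semi-invariants and index for biparabolic (seaweed) algebras, I, II, {\it J. Algebra} {\bf 305} (2006) and {\bf 312} (2007).

\bibitem[MY]{MY} {\sc A.~Moreau} and {\sc O.~Yakimova}, Coadjoint orbits of reductive type of seaweed Lie algebras, arXiv:1101.0902.

\bibitem[P1]{P1} {\sc D.\,I.~Panyushev}, Inductive formulas for the index of seaweed Lie algebras, {\it Moscow Math. J.} {\bf 1} (2001), 221--241.

\bibitem[P2]{P2} {\sc D.\,I.~Panyushev}, An extension of Ra\"\i s' theorem and seaweed subalgebras of simple Lie algebras, {\it Ann. Inst. Fourier} {\bf 55} (2005), 693--715. We refer to the version arXiv:math/0409055 of September 2004.

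\bibitem[P3]{P3} {\sc D.\,I.~Panyushev}, The index of subalgebras and strange coadjoint orbits, arXiv:2605.28796.

\bibitem[PY]{PY} {\sc D.\,I.~Panyushev} and {\sc O.~Yakimova}, On seaweed subalgebras and meander graphs in type C, arXiv:1601.00305.

\bibitem[TY]{TY} {\sc P.~Tauvel} and {\sc R.\,W.\,T.~Yu}, Sur l'indice de certaines alg\`ebres de Lie, {\it Ann. Inst. Fourier} {\bf 54} (2004), 1793--1810.

\bibitem[Ya]{Ya} {\sc O.~Yakimova}, Contact Lie algebras, generic stabilisers, and affine seaweeds, arXiv:2412.06585.

\end{thebibliography}

\end{document}
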